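\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=80pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OPTF}{OPT_{\mathcal F}}
\newcommand{\OPTP}{OPT_{\mathcal P}}
\newcommand{\PoFA}{\operatorname{PoFA}}

\title{The Price of Fixed Assignments in Stochastic Min-Sum Scheduling}
\author{Claude}
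\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider jobs with independent random processing times that must be scheduled on parallel machines so as to minimize the expected total weighted completion time. The \emph{price of fixed assignments} is the worst-case loss caused by choosing the machine of every job in advance. If the squared coefficients of variation are at most $\Delta$, it was known to lie between $\Delta/2$ and $(3+\Delta)/2$. For exponential jobs it was known to lie between $3(\sqrt2-1)\approx1.243$ and $2$.

We show that on identical machines the price is exactly $1+\frac\Delta2+\frac{f(1-f)}{2(1+\Delta)}$ for every $\Delta\ge1$, where $f$ is the fractional part of $\Delta$. On unrelated machines it is exactly $1+\frac\Delta2$ for every integer $\Delta\geq2$, and the formula for identical machines is correct up to $O(1/\Delta)$ in between. For unit weights we determine the price for every family of distributions, in both machine models. It equals $3(\sqrt2-1)$ for exponential and NBUE jobs, and it has a closed form for every $\Delta\ge0$. These unit-weight ratios are achieved in polynomial time, which improves the approximation guarantee for exponential jobs on unrelated machines from $2$ to $1.243$.
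\end{abstract}

\section{Stochastic Min-Sum Scheduling}

In \emph{stochastic min-sum scheduling}, a set $\J$ of jobs has to be processed without interruption on a set $\M$ of $m$ machines. Job $j$ has a weight $w_j>0$ and needs a random time $P_{ij}\ge 0$ on machine $i$. The distributions are known, but a realization is learned only by running the job. The objective is the expected total weighted completion time $\E[\sum_j w_jC_j]$.

An optimal policy reacts to what it observes, and it may be very complicated. The simplest alternative is to send every job to a machine beforehand. Such a \emph{fixed assignment} needs no communication between machines, and the best one depends on the mean processing times alone. The subject of this article is the exact amount that can be lost in this way.

\medskip
\noindent\textbf{Related work.}
Let $\Delta$ bound the squared coefficients of variation. M\"ohring, Schulz and Uetz~\cite{MSU99} proved that the list policy WSEPT is a $\frac{3+\Delta}{2}$-approximation on identical machines. Its analysis was sharpened in~\cite{JS18,ASV26}. WSEPT chooses machines adaptively, so these results do not concern fixed assignments. Computing an optimal policy is hard already for unit weights~\cite{MPUZ26}.

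Megow, Uetz and Vredeveld~\cite{MUV06} obtained the guarantee $\frac{3+\Delta}{2}$ on identical machines with a fixed assignment. They also showed that no fixed assignment policy has a ratio below $3(\sqrt2-1)$ for exponential jobs of unit weight, for which their guarantee is $2$. Skutella, Sviridenko and Uetz~\cite{SSU16} extended the guarantee $\frac{3+\Delta}2+\epsilon$ to unrelated machines by independent randomized rounding, and they proved a lower bound of $\Delta/2$ for fixed assignments. To our knowledge these are the best bounds so far, even for unit weights, and the exact ratio was not known for any $\Delta>0$.

Ratios of this kind are adaptivity gaps in the sense of Dean, Goemans and Vondr\'ak~\cite{DGV08}. We take the name \emph{price of fixed assignments} from Sagnol and Schmidt genannt Waldschmidt~\cite{SS20}, who determined it for extensible bin packing. We also use two of their ways to restrict the distributions, namely domination in the convex order and a bound on the Pietra index.

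A standard way to bound an adaptivity gap is to copy the decisions of one simulated execution of an optimal policy; see e.g.~\cite{GNS17}. Here this is wasteful, because a policy piles up jobs on a machine whose jobs happened to be short. We simulate several executions instead, and every job copies its machine from one in which it tends to be long.

\medskip
\noindent\textbf{Policies.}
Processing times of different jobs are independent, with means $p_{ij}=\E[P_{ij}]\in(0,\infty)$. The machines are \emph{identical} if the law of $P_{ij}$ does not depend on $i$, and \emph{unrelated} in general. We denote by $\mathcal P$ the class of non-anticipatory policies~\cite{MRW84}. They may idle and randomize, although randomization does not lower the optimum. Our upper bounds use only the following property.
\begin{quote}
(NA)\quad The jobs are started one after another, possibly several at the same time. The next job, its machine and its starting time are determined by the processing times of the jobs started before it and by the policy's own coins.
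\end{quote}
In particular, given all of this information, the processing time of the next job still has its original law.

\begin{notation}
For a given policy, let $A_j$ and $S_j$ be the machine and the starting time of job $j$. We abbreviate $P_j:=P_{A_jj}$, $p_j:=p_{A_jj}$ and $Y_j:=P_j/p_j$. We write $j'\prec j$ if $j'$ is started before $j$ on the same machine, so that $S_j\ge\sum_{j'\prec j}P_{j'}$. Finally, we set
\[
x_{ij}:=\Prob[A_j=i],\qquad D:=\sum_{i,j}w_jp_{ij}x_{ij},\qquad T:=\sum_jw_j\E[S_j].
\]
By (NA), the expected cost of the policy is $D+T$.
\end{notation}

The subclass $\mathcal F\subseteq\mathcal P$ consists of the policies for which every $A_j$ is constant. For a given assignment it is optimal to sequence each machine by nonincreasing $w_j/p_{ij}$~\cite{Rot66}. Hence the best cost $\OPTF$ in this class is the optimum of the deterministic instance with processing times $p_{ij}$. For $u,v\in\R^{\M\times\J}$ put
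\[
\langle u,v\rangle:=\sum_i\sum_{j,j'}\min(w_jp_{ij'},w_{j'}p_{ij})\,u_{ij}v_{ij'},\qquad
d(u):=\sum_{i,j}w_jp_{ij}u_{ij},
\]
and $\|u\|^2:=\langle u,u\rangle$. This form has nonnegative coefficients. It is positive semidefinite (cf.~\cite{Sku01}), since $\|u\|^2=\sum_i\int_0^\infty\big(\sum_{j:\,w_j/p_{ij}>\theta}p_{ij}u_{ij}\big)^2d\theta$. An assignment with incidence vector $X$ costs $\frac12(\|X\|^2+d(X))$. Therefore every random assignment $X$ satisfies
\begin{equation}\label{eq:cost}
\OPTF\le\tfrac12\big(\E\|X\|^2+\E[d(X)]\big).
\end{equation}

\noindent\textbf{Performance ratios.}
Let $\D$ be a nonempty family of distributions on $[0,\infty)$ with mean $1$. An instance is \emph{of type $\D$} if the law of every $P_{ij}/p_{ij}$ belongs to $\D$. We write $\PoFA^{\rm id}(\D)$ and $\PoFA^{\rm un}(\D)$ for the supremum of $\OPTF/\OPTP$ over all instances of type $\D$, with any number of identical or unrelated machines. A subscript $1$ restricts the supremum to unit weights. The smallest of these four numbers is $\PoFA_1^{\rm id}(\D)$, and the largest is $\PoFA^{\rm un}(\D)$.

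\begin{notation}
Let $\V_\Delta$ be the family of all laws on $[0,\infty)$ with mean $1$ and variance at most $\Delta$, and put $k:=1+\Delta$. For $\nu\ge0$ with fractional part $f$, let $\varphi(\nu):=f(1-f)$ and
\[
\sigma(\nu):=\int_0^\nu\lceil v\rceil\,dv=\max_{\ell\in\mathbb N}\Big(\ell\nu-\binom\ell2\Big)=\frac{\nu^2+\nu+\varphi(\nu)}2 .
\]
For an integer $\nu$, this is the cost of $\nu$ unit jobs on one machine. We define
\[
\gamma(\Delta):=\frac{\sigma(k)}{k}=1+\frac\Delta2+\frac{\varphi(\Delta)}{2(1+\Delta)} .
\]
\end{notation}

\noindent\textbf{Organization and Main results.}
Section~\ref{sec:lower} defines a single-machine quantity $\Gamma(\D)$ and shows that it is a lower bound on all four prices. In Section~\ref{sec:identical} we prove that $\PoFA^{\rm id}(\V_\Delta)=\gamma(\Delta)$ for all $\Delta\ge1$. Section~\ref{sec:unrelated} treats unrelated machines. There the same value is exact for integers $\Delta\ge2$, and it is exact up to $\frac{3}{8(1+\Delta)}$ for all real $\Delta\ge2$. In Section~\ref{sec:unit} we show that, for unit weights, the price equals $\Gamma(\D)$ for every family $\D$. Section~\ref{sec:families} computes $\Gamma$ for exponential and NBUE jobs and for every $\V_\Delta$. It also shows that all four prices equal $1/(1-\varrho)$ when the Pietra index is bounded by $\varrho\ge\frac13$.

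\section{Lower bounds from a single machine}\label{sec:lower}

When there are many machines, each of them can decide by itself how many jobs to take, and only the average number has to be right. This leads to the following notion.

\begin{definition}
A \emph{$\D$-run} is a random sequence $(\tau_1,Y_1),\dots,(\tau_N,Y_N)$ of bounded length $N\ge0$, whose \emph{types} $\tau_r$ come from a finite subset of $\D$. Conditionally on $N\ge r$, on the first $r-1$ pairs and on $\tau_r$, the variable $Y_r$ must have law $\tau_r$. With $R_r:=Y_1+\dots+Y_r$, we put
\[
\nu:=\E[N],\qquad t:=\E\Big[\sum_{r\le N}R_{r-1}\Big],\qquad
\Gamma(\D):=\sup\frac{\sigma(\nu)}{\nu+t},
\]
where the supremum is over all $\D$-runs with $\nu>0$.
\end{definition}

Note that $\nu+t=\E[\sum_{r\le N}R_r]$ is the expected total completion time of the run.

\begin{proposition}\label{prop:lower}
For every family $\D$ we have $\PoFA_1^{\rm id}(\D)\ge\Gamma(\D)$.
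\end{proposition}

\begin{proof}
Fix a run with $N\le b$. If we end it as soon as $R_r>a$, then $\nu$ and $t$ converge to their original values as $a\to\infty$. So we may assume that $R_{r-1}\le a$ for all $r\le N$. Let $\nu_\tau$ be the expected number of steps of type $\tau$. For a large integer $q$, consider $q+\lceil\sqrt q\,\rceil$ identical machines and, for each type $\tau$, a supply of $\lceil q\nu_\tau\rceil$ jobs with law $\tau$ and weight $1$.

Choose $\ell$ with $\sigma(\nu)=\ell\nu-\binom\ell2$. A fixed assignment with $n_i$ jobs on machine $i$ costs
\[
\sum_i\sigma(n_i)\ge\ell q\nu-\binom\ell2\big(q+\lceil\sqrt q\,\rceil\big)=q\sigma(\nu)-O(\sqrt q).
\]

Now consider the following policy. Each of the first $q$ machines carries out an independent copy of the run. After each completion it draws its next decision from the appropriate conditional law, and it starts a job of the required type at once. It retires if no such job is left. At time $a+1$, the $\Lambda$ jobs that have not been started are spread evenly over the other machines.

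We couple the policy with $q$ complete independent copies of the run, and let $Z_\tau$ be their total number of steps of type $\tau$. The jobs on the first $q$ machines cost at most $q(\nu+t)$ in expectation. At most $(Z_\tau-\lceil q\nu_\tau\rceil)_+$ machines retire for lack of type $\tau$, and each of them omits at most $b$ steps. Hence
\[
\Lambda\le(b+1)\sum_\tau\big|Z_\tau-\lceil q\nu_\tau\rceil\big| .
\]
Each $Z_\tau$ is a sum of $q$ independent bounded variables and has mean $q\nu_\tau$, so $\E[\Lambda^2]=O(q)$. The remaining jobs therefore cost at most $\E[\Lambda(a+2+\Lambda/\sqrt q)]=O(\sqrt q)$. Thus $\OPTP\le q(\nu+t)+O(\sqrt q)$, and we let $q\to\infty$.
\end{proof}

Our basic run uses two-point jobs, as does the lower bound of~\cite{SSU16}.

\begin{corollary}\label{cor:lower}
For all $\Delta\ge0$ we have $\PoFA_1^{\rm id}(\V_\Delta)\ge\Gamma(\V_\Delta)\ge\gamma(\Delta)$.
\end{corollary}

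\begin{proof}
The law $k\cdot\operatorname{Bernoulli}(1/k)$ has mean $1$ and variance $\Delta$. Use it until the first nonzero outcome, but at most $b$ times. Then $t=0$, and $\nu\to k$ as $b\to\infty$.
\end{proof}

\section{The price of fixed assignments: The case of identical machines}\label{sec:identical}

We fix a policy of finite cost, with its parameters $x$, $D$ and $T$. The three lemmas of this section hold for unrelated machines. The first one is a form of the inequalities used in~\cite{MSU99,SSU16}.

\begin{lemma}\label{lem:fluid}
For an instance of type $\V_\Delta$ we have $\|x\|^2\le kD+2T$.
\end{lemma}

\begin{proof}
Let $Z_{ij}:=\one[A_j=i]\,Y_j$, so that $\E[Z]=x$ by (NA). For $j'\prec j$ we bound the coefficient of the pair $\{j,j'\}$ by $w_jp_{j'}$. Jensen's inequality and (NA) then give
\[
\|x\|^2\le\E\|Z\|^2\le\E\sum_jw_jp_jY_j^2+2\,\E\sum_jw_jY_j\sum_{j'\prec j}P_{j'}\le kD+2T.\qedhere
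\]
\end{proof}

The next lemma is the main tool. It selects a set of jobs that is biased towards long realizations, although its distribution does not depend on the policy. For $\pi\in(0,1)$, we call a random set \emph{$\pi$-random} if it contains each job independently with probability $\pi$.

\begin{lemma}\label{lem:mark}
Let $\pi\in(0,1)$ and $c>0$ satisfy $\E[\min(Y,c)]\ge\pi c$ for every $Y$ with law in $\D$. For an instance of type $\D$, one can couple the schedule of the policy with a $\pi$-random set $B$ so that the vector $U_{ij}:=\one[j\in B,\ A_j=i]$ satisfies
\[
\E[U]=\pi x\qquad\text{and}\qquad\E\|U\|^2\le\pi\Big(D+\frac{2T}{c}\Big).
\]
\end{lemma}

\begin{proof}
For $Y$ with law $\tau\in\D$, define
\[
\lambda_\tau(y):=\pi\,\frac{\min(y,c)}{\E[\min(Y,c)]}\le\min\Big(1,\frac yc\Big).
\]
We execute the policy. When job $j$ is run on machine $i$, we mark it with probability $\lambda_\tau(Y_j)$, where $\tau$ is the law of $P_{ij}/p_{ij}$. The marking uses fresh coins that the policy does not see. Let $\xi_j$ indicate the mark, and let $B$ be the set of marked jobs.

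Condition on the processing times and marks of the jobs started so far, and on the policy's coins. By (NA), the next job is marked with probability $\pi$, whichever job and machine are chosen. This gives $\E[U]=\pi x$. Moreover, fix $B_0\subseteq\J$, and put $a_j=\pi$ for $j\in B_0$ and $a_j=1-\pi$ otherwise. The product of $\one\big[\xi_j=\one[j\in B_0]\big]/a_j$ over the first $r$ started jobs is a martingale in $r$ with mean $1$. Taking $r=|\J|$ yields $\Prob[B=B_0]=\prod_ja_j$, so $B$ is $\pi$-random.

As in Lemma~\ref{lem:fluid}, we have
\[
\E\|U\|^2\le\E\sum_jw_jp_j\xi_j+2\,\E\sum_jw_j\xi_j\sum_{j'\prec j}p_{j'}\xi_{j'}
=\pi D+2\pi\,\E\sum_jw_j\sum_{j'\prec j}p_{j'}\xi_{j'} ,
\]
where the equality follows by conditioning on the past at the start of $j$. Given the whole schedule, the mean of $p_{j'}\xi_{j'}$ is at most $p_{j'}Y_{j'}/c=P_{j'}/c$. Hence the last expectation is at most $T/c$.
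\end{proof}

For bounded variance, the hypothesis of Lemma~\ref{lem:mark} follows from a special case of Scarf's bound~\cite{Sca58}.

\begin{lemma}\label{lem:scarf}
If $Y\ge0$, $\E[Y]=1$ and $\E[Y^2]\le K$, then $\E[\min(Y,c)]\ge c/K$ for $0<c\le K/2$. Consequently, for instances of type $\V_\Delta$ and $\pi\le1/k$, Lemma~\ref{lem:mark} provides a vector $U$ with
\begin{equation}\label{eq:U}
\E\|U\|^2\le\pi D+4\pi^2T .
\end{equation}
\end{lemma}

\begin{proof}
For $y\ge0$ we have $c\,(2y/K-y^2/K^2)\le\min(y,c)$, and we take expectations. For~\eqref{eq:U}, choose $K=1/\pi$ and $c=K/2$.
\end{proof}

Suppose that $B'$ is any $\pi$-random set. To \emph{sample an assignment of $B'$} will mean to draw a vector from the conditional law of $U$ given $B=B'$. This vector assigns exactly the jobs of $B'$, and its unconditional law is that of $U$. We can now combine several such sets.

\begin{theorem}\label{thm:identical}
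For every $\Delta\ge1$,
\[
\PoFA^{\rm id}(\V_\Delta)=\gamma(\Delta)=1+\frac\Delta2+\frac{\varphi(\Delta)}{2(1+\Delta)} .
\]
\end{theorem}

\begin{proof}
Corollary~\ref{cor:lower} is the lower bound. For the upper bound we let the policy permute the machines at random, so that $x_{ij}=1/m$ for all $i$ and $j$.

Write $k=h+f$ with $h=\lfloor k\rfloor$. We form $h$ classes of probability $\pi_\alpha=1/k$ and, if $f>0$, one more class of probability $f/k$. Every job joins a class independently, so class $B_\alpha$ is $\pi_\alpha$-random. Given the classes, and independently for each $\alpha$, we sample an assignment of $B_\alpha$ and apply a uniformly random permutation of the machines to it. Call the result $U^\alpha$. Then $X:=\sum_\alpha U^\alpha$ assigns every job once, and $d(X)=D$.

Permuting the machines does not change $\|\cdot\|$, so~\eqref{eq:U} applies to each $U^\alpha$. Jobs from different classes share a machine with probability $1/m$. For $\alpha\ne\beta$ this gives
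\[
\E\langle U^\alpha,U^\beta\rangle=\frac{\pi_\alpha\pi_\beta}{m}\sum_{j\ne j'}\min(w_jp_{j'},w_{j'}p_j)\le\pi_\alpha\pi_\beta\|x\|^2 .
\]
Let $s:=\sum_\alpha\pi_\alpha^2=(h+f^2)/k^2=(k-\varphi(k))/k^2$. By Lemma~\ref{lem:fluid},
\[
\E\|X\|^2\le D+4sT+(1-s)(kD+2T)=\Big(k+\frac{\varphi(k)}k\Big)D+2(1+s)T .
\]
Hence~\eqref{eq:cost} yields $\OPTF\le\gamma(\Delta)D+(1+s)T$. Since $k\ge2$, we have $1+s\le\frac32\le\gamma(\Delta)$.
\end{proof}

\begin{remark}
The deterministic problem on identical machines has a polynomial-time approximation scheme~\cite{SW00}. Applied to the means, it produces a fixed assignment with guarantee $\gamma(\Delta)+\epsilon$ against all policies. By Theorem~\ref{thm:identical}, no fixed assignment policy has a guarantee below $\gamma(\Delta)$.
\end{remark}

\section{The general case: Unrelated machines}\label{sec:unrelated}

Unrelated machines cannot be permuted, so we lose control of the correlation between different classes. It turns out that we can afford the worst possible correlation.

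\begin{proposition}\label{prop:lanes}
Let $K\ge2$ be an integer and let $c>0$ satisfy $\E[\min(Y,c)]\ge c/K$ for every $Y$ with law in $\D$. Then, for every instance of type $\D$ and every policy,
\[
\OPTF\le\frac{K+1}2\,D+\frac Kc\,T .
\]
\end{proposition}

\begin{proof}
Partition the jobs uniformly at random into $K$ classes. Sample an assignment $U^\alpha$ of each class, using Lemma~\ref{lem:mark} with $\pi=1/K$, and let $X=\sum_\alpha U^\alpha$. Then $\E[d(X)]=D$. The Cauchy--Schwarz inequality gives
\[
\E\|X\|^2\le K\sum_\alpha\E\|U^\alpha\|^2\le K\Big(D+\frac{2T}{c}\Big),
\]
and the claim follows from~\eqref{eq:cost}.
\end{proof}

If $k$ is not an integer, we let one additional class overlap the others.

\begin{lemma}\label{lem:overlap}
Let $\Delta\ge2$ and $\kappa:=k+4\varphi(k)/k$. For every instance of type $\V_\Delta$ and every policy,
\[
\OPTF\le\frac{\kappa+1}2\,D+\frac{2\kappa}{k}\,T .
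\]
\end{lemma}

\begin{proof}
If $k$ is an integer, apply Proposition~\ref{prop:lanes} with $K=k$ and $c=k/2$, as Lemma~\ref{lem:scarf} allows. Otherwise write $k=h+f$ with $h=\lfloor k\rfloor$. Every job independently draws a label, with the following probabilities for $\alpha=1,\dots,h$:
\[
\{0\}:\ \frac fk,\qquad
\{0,\alpha\}:\ \frac{1-f}{hk},\qquad
\{\alpha\}:\ \frac1k-\frac{1-f}{hk} .
\]
For $\alpha=0,\dots,h$, let $B_\alpha$ be the set of jobs whose label contains $\alpha$. Each of these sets is $\frac1k$-random. Given the labels, we independently sample an assignment $U^\alpha$ of each $B_\alpha$. All $U^\alpha$ have the same law. By~\eqref{eq:U},
\[
q:=\E\|U^\alpha\|^2\le\frac1k\Big(D+\frac{4T}k\Big),
\]
and $\E\langle U^\alpha,U^\beta\rangle\le q$ for all $\alpha,\beta$ by Cauchy--Schwarz. Let $V$ be the restriction of $U^0$ to the jobs with label $\{0\}$. Then $X:=V+\sum_{\alpha\ge1}U^\alpha$ assigns every job exactly once.

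Given $B_0$ and $U^0$, each job of $B_0$ has label $\{0\}$ with probability $f$. Hence $\E[d(V)]=fD/k$ and $\E[d(X)]=D$. Since the form has nonnegative coefficients, we also get $\E\|V\|^2\le fq$.

Next fix $\alpha\ge1$ and condition on $B_0,B_\alpha,U^0,U^\alpha$. A job of $B_0\cap B_\alpha$ does not have label $\{0\}$, and a job of $B_0\setminus B_\alpha$ has this label with probability
\[
g:=\frac{f}{f+(h-1)(1-f)/h}=\frac{fh}{\Delta}.
\]
Thus $\E\langle U^\alpha,V\rangle\le g\,\E\langle U^\alpha,U^0\rangle\le gq$. Using $h-\Delta=1-f$ and $h\le\frac32\Delta$, we obtain
\[
\E\|X\|^2\le(h^2+2hg+f)\,q=\Big(k^2+\varphi(k)+\frac{2h}{\Delta}\varphi(k)\Big)q\le\kappa\Big(D+\frac{4T}k\Big).
\]
Now~\eqref{eq:cost} completes the proof.
\end{proof}

\begin{theorem}\label{thm:unrelated}
For every $\Delta\ge2$,
\[
\gamma(\Delta)\le\PoFA^{\rm un}(\V_\Delta)\le1+\frac\Delta2+\frac{2\varphi(\Delta)}{1+\Delta}\le\gamma(\Delta)+\frac{3}{8(1+\Delta)} .
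\]
In particular, $\PoFA^{\rm un}(\V_\Delta)=1+\Delta/2$ for every integer $\Delta\ge2$.
\end{theorem}

\begin{proof}
The first inequality is Corollary~\ref{cor:lower}, and the last one follows from $\varphi\le\frac14$. The middle bound equals $(\kappa+1)/2$. By Lemma~\ref{lem:overlap} it suffices to check that $2\kappa/k\le(\kappa+1)/2$, that is,
\[
\Big(1+\frac{4\varphi(k)}{k^2}\Big)(4-k)\le1 .
\]
This is clear for $k\ge4$. For $k=3+f$ with $0\le f<1$, the left-hand side is at most $(1+\frac49f)(1-f)\le1$.
\end{proof}

\begin{remark}\label{rem:one}
For $\Delta=1$ we obtain $\frac32\le\PoFA^{\rm un}(\V_1)\le\frac53$. Indeed, Proposition~\ref{prop:lanes} with $K=2$ and $c=1$ gives $\OPTF\le\frac32D+2T$. Assigning the jobs independently according to $x$, as in~\cite{SSU16}, gives $\E\|X\|^2\le\|x\|^2+D$, and so $\OPTF\le2D+T$ by Lemma~\ref{lem:fluid}. We average the two bounds with weights $\frac23$ and $\frac13$.
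\end{remark}

\section{Unit weights: An exact formula for every family}\label{sec:unit}

For unit weights, a job in the $r$-th position from the end of machine $i$ contributes $rp_{ij}$ to the cost of a fixed assignment. Therefore $\OPTF$ is the minimum cost of a matching of all jobs to positions $(i,r)$, and it can be computed in polynomial time~\cite{Hor73,BCS74}. We compare this matching with a policy separately for each range of job sizes.

\begin{notation}
For $\theta\ge0$, let $\nu_i(\theta):=\sum_{j:\,p_{ij}>\theta}x_{ij}$ be the expected number of jobs with mean above $\theta$ that the policy runs on machine $i$.
\end{notation}

The first lemma uses the slot construction of Shmoys and Tardos~\cite{ST93}.

\begin{lemma}\label{lem:matching}
For unit weights, $\OPTF\le\sum_i\int_0^\infty\sigma(\nu_i(\theta))\,d\theta$.
\end{lemma}

\begin{proof}
For each machine $i$, represent the jobs by consecutive intervals of lengths $x_{ij}$, starting at $0$ and in order of nonincreasing $p_{ij}$. Let $z_{ijr}$ be the length of the part of the interval of $j$ that lies in $(r-1,r]$. Then $z$ is a fractional matching that covers every job. The jobs with $p_{ij}>\theta$ occupy exactly $(0,\nu_i(\theta)]$, so the cost of $z$ is
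\[
\sum_{i,j,r}r\,p_{ij}z_{ijr}=\sum_i\int_0^\infty\int_0^{\nu_i(\theta)}\lceil v\rceil\,dv\,d\theta=\sum_i\int_0^\infty\sigma(\nu_i(\theta))\,d\theta .
\]
The bipartite matching polytope is integral, which proves the claim.
\end{proof}

\begin{lemma}\label{lem:layers}
For unit weights and an instance of type $\D$ with $\Gamma(\D)<\infty$,
\[
\sum_i\int_0^\infty\sigma(\nu_i(\theta))\,d\theta\le\Gamma(\D)\,\E\Big[\sum_jC_j\Big].
\]
\end{lemma}

\begin{proof}
Fix $i$ and $\theta$. List the jobs with $p_{ij}>\theta$ that the policy starts on machine $i$, in the order in which it starts them. For each of them record the law of $P_{ij}/p_{ij}$ and the value $Y_j$. By (NA), this list is a $\D$-run. Its expected length is $\nu_i(\theta)$, and we denote its length and partial sums by $N^\theta$ and $R^\theta_r$. Since $P_{j'}=\int_0^\infty\one[p_{j'}>\theta]\,Y_{j'}\,d\theta$, every realization satisfies
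\[
\sum_{j:\,A_j=i}C_j\ \ge\ \sum_{j:\,A_j=i}\ \sum_{j'\preceq j}P_{j'}\ \ge\ \int_0^\infty\sum_{r\le N^\theta}R^\theta_r\,d\theta .
\]
By the definition of $\Gamma$, the integrand has expectation at least $\sigma(\nu_i(\theta))/\Gamma(\D)$. It remains to sum over $i$.
\end{proof}

These two lemmas and Proposition~\ref{prop:lower} give the result of this section.

\begin{theorem}\label{thm:unit}
For every family $\D$,
\[
\PoFA_1^{\rm id}(\D)=\PoFA_1^{\rm un}(\D)=\Gamma(\D).
\]
In particular, for unit weights on unrelated machines, a minimum-cost matching on the means is a $\Gamma(\D)$-approximation of the optimal policy.
\end{theorem}

\section{Explicit values for particular families}\label{sec:families}

We bound $\Gamma$ from above with potential functions.

\begin{lemma}\label{lem:potential}
Let $H:\R\to[0,\infty)$ be measurable and bounded on each half-line $(-\infty,a]$. Suppose that
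\begin{equation}\label{eq:super}
u+\E[H(u-Y)]\le H(u)
\end{equation}
for all $u\in\R$ and all $Y$ with law in $\D$. Then every $\D$-run satisfies $a\nu-t\le H(a)$ for all $a$.
\end{lemma}

\begin{proof}
Applying~\eqref{eq:super} at $u=a-R_{r-1}$ for each step $r\le N$ gives
\[
a\nu-t=\E\sum_{r\le N}(a-R_{r-1})\le\E\sum_{r\le N}\big(H(a-R_{r-1})-H(a-R_r)\big)\le H(a).\qedhere
\]
\end{proof}

Let $\mathcal E$ be the family of laws of nonnegative $Y$ with mean $1$ such that $\E[F(Y)]\le\E[F(Z)]$ for all convex $F$, where $Z$ is exponential with mean $1$. It contains all NBUE (new better than used in expectation) laws with mean $1$~\cite[Chapter~3]{SS07}. Examples are the exponential, Erlang and uniform laws. The next theorem shows that the lower bound of~\cite{MUV06} is tight for unit weights.

\begin{theorem}\label{thm:nbue}
Let $\D\subseteq\mathcal E$ contain the exponential law. Then
\[
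\PoFA_1^{\rm id}(\D)=\PoFA_1^{\rm un}(\D)=3(\sqrt2-1)\qquad\text{and}\qquad\PoFA^{\rm un}(\D)\le\tfrac32 .
\]
\end{theorem}

\begin{proof}
The function $H(u)=u_++u_+^2/2$ is convex, and $\E[H(u-Z)]=u_+^2/2$. Hence it satisfies~\eqref{eq:super} on $\mathcal E$. Runs with $\nu\le1$ have $\sigma(\nu)=\nu$. For $\nu\ge1$, Lemma~\ref{lem:potential} with $a=\nu-1$ gives $\nu+t\ge(\nu^2+1)/2$. Therefore
\[
\Gamma(\D)\le\max_{\ell\ge1}\ \max_{\nu}\frac{2\ell\nu-\ell(\ell-1)}{\nu^2+1}=\max_{\ell\ge1}\frac{2\ell}{\ell-1+\sqrt{(\ell-1)^2+4}} .
\]
For $\ell=3$ the last fraction equals $3(\sqrt2-1)>1.242$. For $\ell=1,2,4,5$ it is below $1.24$, and for $\ell\ge6$ it is below $\ell/(\ell-1)\le1.2$.

Conversely, start exponential steps as long as $R_r\le\sqrt2$, at most $b$ times. As $b\to\infty$ we get $\nu\to1+\sqrt2$ and $t\to1$, so the ratio tends to $3\sqrt2/(2+\sqrt2)=3(\sqrt2-1)$. Theorem~\ref{thm:unit} now gives the first claim.

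For the second claim, concavity yields $\E[\min(Y,\frac43)]\ge1-e^{-4/3}>\frac23$ on $\mathcal E$. We apply Proposition~\ref{prop:lanes} with $K=2$ and $c=\frac43$.
\end{proof}

For bounded variance, the run of Corollary~\ref{cor:lower} is the worst one unless $\Delta$ is small.

\begin{theorem}\label{thm:variance}
Let $\Delta_0:=(\sqrt{17}-3)/4\approx0.281$ and $\eta:=\dfrac{k\sqrt\Delta}{2\sqrt{2k+1}}$. Then
\[
\PoFA_1^{\rm id}(\V_\Delta)=\PoFA_1^{\rm un}(\V_\Delta)=\Gamma(\V_\Delta)=
\begin{cases}
1/(1-\eta)&\text{if }0\le\Delta\le\Delta_0,\\[2pt]
\gamma(\Delta)&\text{if }\Delta\ge\Delta_0 .
\end{cases}
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:unit} we only have to compute $\Gamma$. The case $\Delta=0$ is deterministic. The case $\Delta\ge1$ follows from Corollary~\ref{cor:lower} and Theorem~\ref{thm:identical}. So let $1<k<2$, and note that $\Delta\ge\Delta_0$ is equivalent to $2k^2-k-2\ge0$.

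Consider a run and put $G:=R_N-N$. This is a sum of martingale differences, so $\E[G]=0$ and $\E[G^2]\le\Delta\nu$. Expanding the square gives $\E[R_N^2]=\nu+\E[G^2]+2t$. From $\E[R_N^2]\ge\nu^2$ we deduce
\begin{equation}\label{eq:first}
\nu+t\ge\tfrac12\nu(\nu+2-k).
\end{equation}
If we substitute $R_N=N+G$ instead and write $v^2:=\operatorname{Var}(N)$, then Cauchy--Schwarz gives
\begin{equation}\label{eq:second}
\nu+t=\tfrac12(\nu^2+\nu+v^2)+\E[(N-\nu)G]\ge\tfrac12(\nu^2+\nu+v^2)-v\sqrt{\Delta\nu}.
\end{equation}

\smallskip
\emph{Case 1: $\Delta_0\le\Delta<1$.} Here $\gamma:=\gamma(\Delta)=2-1/k$, and we must show that $\sigma(\nu)\le\gamma(\nu+t)$. For $\nu\le k$ this holds because $\sigma(\nu)/\nu$ is nondecreasing. For $\nu\ge k$, by~\eqref{eq:first}, it suffices to prove that
\begin{equation}\label{eq:ell}
\ell\nu-\binom\ell2\le\frac\gamma2\,\nu(\nu+2-k)\qquad\text{for all }\ell\ge2 .
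\end{equation}
For $\ell=2$ there is equality at $\nu=k$. The right-hand side is convex, and its slope at $k$ is $(2k-1)(k+2)/(2k)\ge2$. So~\eqref{eq:ell} holds for $\ell=2$.

For $\ell\ge3$, put $\delta:=\gamma(2-k)/2=\frac52-k-\frac1k\in[0,\frac12]$. Inequality~\eqref{eq:ell} holds for all $\nu$ if
\[
\gamma\ge\frac{(\ell-\delta)^2}{\ell(\ell-1)}=1+\frac{(1-2\delta)\ell+\delta^2}{\ell(\ell-1)} .
\]
The right-hand side is nonincreasing in $\ell$, and for $\ell=3$ the condition reads $(\frac12+k+\frac1k)^2\le6(2-\frac1k)$. This is true at $k=\frac54$ and at $k=2$. Its left-hand side is convex and its right-hand side is concave, so it is true in between.

\smallskip
\emph{Case 2: $0<\Delta\le\Delta_0$.} Put $a:=1-2\eta$ and $z:=\sqrt{\Delta+4\eta^2}=2\eta(k+1)/k$. After squaring, the inequality $2\eta\le1-k/2$ becomes $(k+2)(2k^2-k-2)\le0$, which holds in this case. It implies $z\le k/2\le a$. Define
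\[
Q(u):=\frac{k}{4z}(u+z)^2,\qquad
H(u):=\begin{cases}ku_+&\text{if }u<k/2,\\[2pt]
u+\frac{k}{4z}\big((u+z-1)^2+\Delta\big)&\text{if }u\ge k/2 .\end{cases}
\]
We have $H\le Q$. Indeed, $ku_+\le Q(u)$ for all $u$, and $Q(u)-H(u)=(\frac k{2z}-1)(u-\frac k2)\ge0$ for $u\ge k/2$.

Let us verify~\eqref{eq:super}. For $u\ge k/2$ we have $u+\E[H(u-Y)]\le u+\E[Q(u-Y)]\le H(u)$. For $0<u<k/2$, Lemma~\ref{lem:scarf} gives $u+k\,\E[(u-Y)_+]\le ku$. For $u\le0$ there is nothing to prove. Since $H(a)=a+\frac k2(z-2\eta)=1-\eta$, Lemma~\ref{lem:potential} yields
\begin{equation}\label{eq:line}
\nu+t\ge(1-\eta)(2\nu-1).
\end{equation}
This proves $(1-\eta)\sigma(\nu)\le\nu+t$ for $1\le\nu\le2$, and for $\nu\le1$ that inequality is trivial.

Now let $\nu\ge2$, and write $s:=\sqrt{\Delta\nu}$ and $\varphi:=\varphi(\nu)\le\frac14$. As $N$ is an integer, $v^2\ge\varphi$. By~\eqref{eq:second},
\[
\sigma(\nu)-(\nu+t)\le\tfrac12(\varphi-v^2)+vs .
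\]
If $s\le\sqrt\varphi$, the right-hand side is largest at $v=\sqrt\varphi$, where it is at most $s/2$. Otherwise it is at most $(\varphi+s^2)/2\le s/4+s^2/2$. Dividing by $\sigma(\nu)\ge\nu(\nu+1)/2$ and using $\nu\ge2$, we get
\[
1-\frac{\nu+t}{\sigma(\nu)}\le\sqrt\Delta\,\max\Big(0.236,\ \frac{0.354+\sqrt\Delta}{3}\Big).
\]
On the other hand, $\eta\ge\sqrt\Delta\,\sqrt{k/12}$. For $\Delta\le\frac14$ the maximum is at most $0.285<\sqrt{1/12}$. For $\frac14\le\Delta\le\Delta_0$ it is at most $0.295<\sqrt{5/48}\le\sqrt{k/12}$. Hence $(1-\eta)\sigma(\nu)\le\nu+t$ also for $\nu\ge2$.

For the lower bound, let $Y_1$ be $a-z\ge0$ with probability $\omega:=\frac1{2(k+1)}$ and $a+z$ otherwise. This law has mean $1$ and variance $\Delta$. We stop after the large outcome, and after the small one we continue with the run of Corollary~\ref{cor:lower}. In the limit $\nu=1+k\omega\in[1,2]$ and $t=k\omega(a-z)$. Thus $a\nu-t=a+k\omega z=1-\eta$, and~\eqref{eq:line} is an equality.
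\end{proof}

Our last result needs no second moment. The \emph{Pietra index} of a variable $Y\ge0$ with mean $1$ is $\frac12\E|Y-1|=1-\E[\min(Y,1)]$.

\begin{theorem}\label{thm:pietra}
Let $\frac13\le\varrho<1$, and let $\D$ consist of all laws on $[0,\infty)$ with mean $1$ and Pietra index at most $\varrho$. Then all four prices of $\D$ are equal to $1/(1-\varrho)$.
\end{theorem}

\begin{proof}
Let $g:=1/(1-\varrho)\ge\frac32$, $K:=\lceil g\rceil$ and $c:=K/g\ge1$. Then $\E[\min(Y,c)]\ge1-\varrho=c/K$ on $\D$, and $(K+1)/2\le g$. Proposition~\ref{prop:lanes} gives $\OPTF\le g(D+T)$.

For the lower bound we use the law $1-\varrho+\frac\varrho\epsilon\operatorname{Bernoulli}(\epsilon)$, whose Pietra index is $\varrho(1-\epsilon)$. We stop after the first large outcome or after $b$ steps. As $\epsilon\to0$ we have $\nu\to b$ and $t\to(1-\varrho)\binom b2$. Hence $\Gamma(\D)\ge(b+1)/\big(2+(1-\varrho)(b-1)\big)$ for every $b$. We let $b\to\infty$ and apply Proposition~\ref{prop:lower}.
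\end{proof}

\section{Conclusion and Future work}

For unit weights, the price of fixed assignments is now known for every family of distributions, and a matching attains it. For arbitrary weights it is known on identical machines for all $\Delta\ge1$, and on unrelated machines for all integers $\Delta\ge2$.

Some weighted cases remain open. We have not determined the price for $0<\Delta<1$, nor on unrelated machines for $\Delta=1$ (see Remark~\ref{rem:one}) or for nonintegral $\Delta$. For weighted exponential jobs it lies between $3(\sqrt2-1)$ and $\frac32$.

Finally, our bounds for weighted jobs on unrelated machines only show that a good assignment exists, because the proofs simulate an optimal policy. It would be interesting to reach the ratio $1+\Delta/2$ in polynomial time in that setting.

\begin{thebibliography}{99}\small

\bibitem{ASV26}
M.~von Aspern, A.~S. Schulz, and E.~Vairo.
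Via a new LP relaxation: Stronger performance guarantees for WSEPT, and an LP-based proof of Kawaguchi \& Kyan.
arXiv:2611.30731, 2026.

\bibitem{BCS74}
J.~Bruno, E.~G. Coffman~Jr., and R.~Sethi.
Scheduling independent tasks to reduce mean finishing time.
\emph{Communications of the ACM}, 17(7):382--387, 1974.

\bibitem{DGV08}
B.~C. Dean, M.~X. Goemans, and J.~Vondr\'ak.
Approximating the stochastic knapsack problem: The benefit of adaptivity.
\emph{Mathematics of Operations Research}, 33(4):945--964, 2008.

\bibitem{GNS17}
A.~Gupta, V.~Nagarajan, and S.~Singla.
Adaptivity gaps for stochastic probing: Submodular and XOS functions.
In \emph{Proceedings of SODA}, 2017.

\bibitem{Hor73}
W.~A. Horn.
Minimizing average flow time with parallel machines.
\emph{Operations Research}, 21(3):846--847, 1973.

\bibitem{JS18}
S.~J\"ager and M.~Skutella.
Generalizing the Kawaguchi--Kyan bound to stochastic parallel machine scheduling.
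In \emph{Proceedings of STACS}, 2018. arXiv:1801.01105.

\bibitem{MUV06}
N.~Megow, M.~Uetz, and T.~Vredeveld.
Models and algorithms for stochastic online scheduling.
\emph{Mathematics of Operations Research}, 31(3):513--525, 2006.

\bibitem{MRW84}
R.~H. M\"ohring, F.~J. Radermacher, and G.~Weiss.
Stochastic scheduling problems I: General strategies.
\emph{Zeitschrift f\"ur Operations Research}, 28(7):193--260, 1984.

\bibitem{MSU99}
R.~H. M\"ohring, A.~S. Schulz, and M.~Uetz.
Approximation in stochastic scheduling: The power of LP-based priority policies.
\emph{Journal of the ACM}, 46(6):924--942, 1999.

\bibitem{MPUZ26}
B.~Moseley, K.~Pruhs, M.~Uetz, and R.~Zhou.
Minimizing completion times of stochastic jobs on parallel machines is hard.
arXiv:2601.17425, 2026.

\bibitem{Rot66}
M.~H. Rothkopf.
Scheduling with random service times.
\emph{Management Science}, 12(9):707--713, 1966.

\bibitem{SS20}
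G.~Sagnol and D.~Schmidt genannt Waldschmidt.
Stochastic extensible bin packing.
arXiv:2002.00060, 2020.

\bibitem{Sca58}
H.~Scarf.
A min-max solution of an inventory problem.
In \emph{Studies in the Mathematical Theory of Inventory and Production}, pages 201--209. Stanford University Press, 1958.

\bibitem{SS07}
M.~Shaked and J.~G. Shanthikumar.
\emph{Stochastic Orders}. Springer, 2007.

\bibitem{ST93}
D.~B. Shmoys and \'E.~Tardos.
An approximation algorithm for the generalized assignment problem.
\emph{Mathematical Programming}, 62:461--474, 1993.

\bibitem{Sku01}
M.~Skutella.
Convex quadratic and semidefinite programming relaxations in scheduling.
\emph{Journal of the ACM}, 48(2):206--242, 2001.

\bibitem{SSU16}
M.~Skutella, M.~Sviridenko, and M.~Uetz.
Unrelated machine scheduling with stochastic processing times.
\emph{Mathematics of Operations Research}, 41(3):851--864, 2016.

\bibitem{SW00}
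M.~Skutella and G.~J. Woeginger.
A PTAS for minimizing the total weighted completion time on identical parallel machines.
\emph{Mathematics of Operations Research}, 25(1):63--75, 2000.

\end{thebibliography}
\end{document}
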